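\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\begin{document}

\title{A topological construction for Springer varieties of every shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khovanov and Russell model two-row Springer varieties inside a product of spheres, with one piece for each noncrossing matching. We give such a model for every partition. Spheres become projective spaces, and matchings become planar webs colored by subspaces. Each irreducible component is the closure of the boundary values of the nondegenerate colorings of one web. We then ask when the webs can be chosen so that all colorings may be used and no closure is needed. This is impossible if the partition contains $(3,2,2,2)$ or $(6,4,4)$, and it is possible for every other partition whose fourth part is not $1$.
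\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a nilpotent operator on $\C^n$ of Jordan type $\lambda$. The complete flags preserved by $N$ form the Springer variety $\Sp_\lambda$. It has one irreducible component $K_T$ for each standard tableau $T$ of shape $\lambda$ \cite{S}.

When $\lambda$ has two rows, the topology of $\Sp_\lambda$ can be read from diagrams. Each component is a subspace of $(S^2)^n$ in which the arcs of a noncrossing matching tie coordinates together and the rays pin coordinates to a pole. Khovanov proposed this model for two equal rows \cite{K}, and it was verified by Russell--Tymoczko \cite{RT} and Wehrli \cite{We}. Russell extended it to all two-row partitions \cite{R}. Wilbert treats two-row Spaltenstein varieties \cite{Wi1} and two-row Springer varieties of types C and D \cite{Wi2}.

With more rows one expects webs to take the place of matchings \cite{T}. For rectangular shapes, Fontaine--Kamnitzer--Kuperberg \cite{FKK} and Fontaine \cite{Fo} relate webs to dense subsets of components through configurations in the affine Grassmannian. Cummings uses webs to describe the smooth components for two-column rectangles \cite{Cu}. Separately, Lobb--Zentner \cite{LZ} and Frohman \cite{Fro} study colorings of the edges of a web by subspaces of $\C^r$ which add orthogonally at each vertex. Frohman traces this idea to Kuperberg.

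Our main result removes the two-row hypothesis from Russell's theorem. For a web $w$, let $S_w\subseteq(\PP^{r-1})^n$ be the set of boundary values of its colorings. In Section \ref{model} we attach an explicit web $w_T$ to each tableau and prove the following, together with its analogue for all Spaltenstein varieties.

\begin{thmA}
Let $\lambda$ be any partition of $n$, with at most $r$ rows. Then $\Sp_\lambda$ is homeomorphic to
$$X_\lambda=\bigcup_T S_{w_T}\subseteq(\PP^{r-1})^n,$$
where $T$ runs over the standard tableaux of shape $\lambda$. The component $K_T$ corresponds to the closure of the set of boundary values of nondegenerate colorings of $w_T$. For $r=2$ the spaces $S_{w_T}$ are Russell's products of spheres.
\end{thmA}

The embedding in a product of projective spaces is that of Cautis--Kamnitzer \cite{CK}. We write it as a factorization of unitary loops \cite[Chapter 8]{PS}, which identifies the colorings of \cite{LZ} with the configurations of \cite{FKK}. The nondegeneracy condition is borrowed from Uhlenbeck's factorization into unitons \cite{U}.

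In the two-row case each component is the whole space of a diagram. Call a component a \emph{web space} if it equals $S_w$ for some web $w$, with any value of $r$. Sections \ref{positive} and \ref{negative} show how far this stronger feature of Russell's theorem extends.

\begin{thmB}
If $\lambda$ contains $(3,2,2,2)$ or $(6,4,4)$, then some component of $\Sp_\lambda$ is not a web space. If $\lambda$ contains neither and $\lambda_4\neq1$, then every component is a web space.
\end{thmB}

So no other choice of webs can remove the nondegeneracy condition from Theorem A. For a rectangle with $r$ rows and $k$ columns, all components are web spaces exactly when $r\le2$, or $k\le2$, or $r=3$ and $k\le5$. We also prove the positive statement for all hooks and all two-column shapes. We leave the question open for the remaining shapes $(a,b,c,1^k)$, namely those with $a\ge3$, $b\ge2$ and $k\geq1$ that do not contain $(6,4,4)$. Theorem A has no such exception.

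Section \ref{action} records that the Springer action on $H_*(X_\lambda)$ comes from permuting coordinates.

\section{Extending Russell's topological construction}\label{model}

Fix a partition $\lambda$ of $n$ with at most $r$ rows and with column lengths $h_1\ge\cdots\ge h_m$. Give $\C^r$ its standard Hermitian form and put $E_h=\langle e_1,\dots,e_h\rangle$. For subspaces of $\C^r$ the symbol $\oplus$ always means an orthogonal direct sum.

Let $H=\C[z]^r\subset\C[z,z^{-1}]^r$. A \emph{lattice} is a $\C[z]$-submodule lying between $z^kH$ and $z^{-k}H$ for some $k$. Write $L\xrightarrow{k}L'$ if $L\subseteq L'\subseteq z^{-1}L$ and $\dim L'/L=k$. For $\nu\in\mathbb Z^r$ let $z^{-\nu}$ be the diagonal matrix with entries $z^{-\nu_t}$. We take $N$ to be multiplication by $z$ on $V_\lambda=z^{-\lambda}H/H$.

We will need partial flags as well. For a composition $d=(d_1,\dots,d_s)$ of $n$, the Spaltenstein variety is
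$$\Sp^d_\lambda=\{0=V_0\subset\cdots\subset V_s=V_\lambda:\ \dim V_i/V_{i-1}=d_i,\ NV_i\subseteq V_{i-1}\}.$$
It equals $\Sp_\lambda$ when $d=(1^n)$. Writing $V_i=L_i/H$, its points are the chains of lattices
$$H=L_0\xrightarrow{d_1}L_1\xrightarrow{d_2}\cdots\xrightarrow{d_s}L_s=z^{-\lambda}H.$$

A \emph{tableau of content $d$} is a filling of $\lambda$ with $d_i$ copies of $i$ that increases strictly along rows and weakly down columns. Let $T_i$ be the shape formed by the entries $1,\dots,i$. Let $F_T$ be the set of flags for which $N|_{V_i}$ has Jordan type $T_i$ for all $i$, and let $K_T$ be its closure. The following is proved in \cite{S}; see also \cite[Section 2]{BO}.

\begin{proposition}[{\bf Spaltenstein}]\label{spalt}
The sets $F_T$ partition $\Sp_\lambda^d$. Each is locally closed and irreducible of dimension $\sum_j\binom{h_j}2-\sum_i\binom{d_i}2$. Hence the $K_T$ are the irreducible components.
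\end{proposition}

\subsection{Webs and their colorings}

\begin{definition}
A web of rank $r$, shape $\lambda$ and content $d$ is a finite oriented graph embedded in a horizontal strip, closed loops allowed, with the following properties.
\begin{itemize}
\item Each edge has a thickness in $\{0,\dots,r\}$.
\item Each interior vertex merges two edges into one or splits one edge into two, and thicknesses add.
\item The graph meets the bottom of the strip in upward edges, called legs, of thicknesses $d_1,\dots,d_s$ from left to right.
\item It meets the top in upward edges, called rays, of thicknesses $h_1,\dots,h_m$ in any order.
\end{itemize}
A coloring assigns to each edge a subspace of $\C^r$ whose dimension is its thickness. At each vertex the colors $U,U'$ of the two edges on one side and the color $U''$ of the third edge must satisfy $U\oplus U'=U''$. A ray of thickness $h$ must have color $E_h$. Let $M(w)$ be the space of colorings, and let $S_w$ be the set of tuples of leg colors that occur.
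\end{definition}

Away from the boundary, edges may run in any direction. Edges of thickness $0$ can be erased. We write $f_0,\dots,f_s$ for the faces along the bottom of the strip.

For $U\subseteq\C^r$ let $\pi_U$ be the orthogonal projection onto $U$, and put
$$b_U=z^{-1}\pi_U+\pi_{U^\perp}.$$
Let $\Omega$ be the group generated by these matrices. The $b_{E_{h_j}}$ commute, and their product is $z^{-\lambda}$.

\begin{lemma}\label{loops}
\begin{enumerate}
\item The map $g\mapsto gH$ is injective on $\Omega$.
\item For $g\in\Omega$, the map $U\mapsto gb_UH$ is a bijection from the $k$-dimensional subspaces of $\C^r$ to the lattices $L'$ with $gH\xrightarrow{k}L'$.
\item We have $b_Ub_{U'}=b_{U''}$ if and only if $U\oplus U'=U''$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every $g\in\Omega$ satisfies $g(1)=1$ and $g(z)^{-1}=g(1/\bar z)^*$. If $gH=H$, then $g$ and $g^{-1}$ are polynomial in $z$. So $g$ is also polynomial in $z^{-1}$, and $g=1$. This proves (1). Part (2) follows from $b_UH=H+z^{-1}U$. For (3), the coefficient of $z^{-2}$ in $b_Ub_{U'}$ is $\pi_U\pi_{U'}$. It vanishes exactly when $U\perp U'$, and then $b_Ub_{U'}=b_{U\oplus U'}$.
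\end{proof}

Following \cite{FKK}, a \emph{configuration} of $w$ assigns a lattice $L_f$ to each face, subject to two rules. If an edge of thickness $k$ has $f$ on its left and $f'$ on its right, then $L_f\xrightarrow{k}L_{f'}$. A face along the top receives $z^{-\nu}H$, where the columns of $\nu$ are the thicknesses of the rays to its left. Configurations form a projective variety, and the faces $f_0,\dots,f_s$ define a morphism from it to $\Sp_\lambda^d$.

\begin{proposition}\label{dictionary}
The formula $L_i=b_{U_1}\cdots b_{U_i}H$ gives a homeomorphism
$$\{(U_1,\dots,U_s):\ \dim U_i=d_i,\ b_{U_1}\cdots b_{U_s}=z^{-\lambda}\}\longrightarrow\Sp_\lambda^d.$$
For every web $w$ it extends to a homeomorphism from $M(w)$ to the variety of configurations of $w$. In particular it identifies $S_w$ with a closed subvariety of $\Sp^d_\lambda$.
\end{proposition}

\begin{proof}
The first map is bijective by Lemma \ref{loops}(1) and (2).

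Given a coloring and a face $f$, choose a path from $f_0$ to $f$. Let $g_f$ be the product, in order, of $b_U$ for each edge of color $U$ crossed from left to right and $b_U^{-1}$ for each one crossed from right to left. The product around a vertex is trivial and the strip is simply connected, so $g_f$ is well defined. The lattices $g_fH$ form a configuration.

Conversely take a configuration. If $L\xrightarrow{k}L'$, then $L'\xrightarrow{r-k}z^{-1}L$, and $z^{-1}=b_{\C^r}$ lies in $\Omega$. Moving from face to face, we conclude from Lemma \ref{loops} that $L_f=g_fH$ for a unique $g_f\in\Omega$. Across each edge we have $g_{f'}=g_fb_U$ for a unique $U$. These subspaces form a coloring by Lemma \ref{loops}(3).

Both maps are thus continuous bijections between compact Hausdorff spaces.
\end{proof}

We make these identifications from now on. They respect the action of unitary diagonal matrices $t$, because $tb_Ut^{-1}=b_{tU}$.

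\subsection{The web of a tableau}

Let $T$ be a tableau. Draw $s$ horizontal lines pointing left, numbered from the bottom, and $m$ vertical lines pointing up, numbered from the left. Replace each crossing by a merge followed by a split, and bend the right ends of the horizontal lines down to form the legs. With the thicknesses given below, this is the web $w_T$.

\begin{definition}\label{grid}
A coloring of $w_T$ consists of subspaces $U_{i,j}$ on the vertical edges $(0\le i\le s,\ 1\le j\le m)$ and $W_{i,j}$ on the horizontal edges $(1\le i\le s,\ 0\le j\le m)$ such that
\begin{itemize}
\item $\dim U_{i,j}$ is the number of entries at most $i$ in column $j$ of $T$,
\item $\dim W_{i,j}$ is the number of entries equal to $i$ in the first $j$ columns,
\item $U_{i-1,j}\oplus W_{i,j}=W_{i,j-1}\oplus U_{i,j}$ and $U_{s,j}=E_{h_j}$.
\end{itemize}
Its boundary value is $(W_{1,m},\dots,W_{s,m})$. It is nondegenerate if $U_{i,j+1}\cap U_{i,j}^\perp=0$ for all $i$ and all $j<m$.
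\end{definition}

When $T$ is standard, the $i$th leg travels left until it joins the column that contains $i$.

\begin{theorem}\label{main}
The boundary values of the nondegenerate colorings of $w_T$ are exactly the points of $F_T$. Consequently their closure is $K_T$, and $\Sp_\lambda^d=\bigcup_TS_{w_T}$.
\end{theorem}

\begin{proof}
Label the faces of the grid by pairs $(i,j)$ with $0\le i\le s$ and $0\le j\le m$. A configuration is a family of lattices $L_{i,j}$, increasing in both indices, such that
$$L_{i,0}=L_{0,j}=H,\qquad L_{s,j}=z^{-\lambda}H\cap z^{-j}H,\qquad zL_{i,j}\subseteq L_{i-1,j-1},$$
and such that $\dim L_{i,j}/H$ is the number of boxes in the first $j$ columns of $T_i$. Its flag is $L_i=L_{i,m}$. Consider the maps
\begin{equation}\label{zmap}
z:\ L_{i,j+1}/L_{i,j}\longrightarrow L_{i,j}/L_{i,j-1}.
\end{equation}
Write $L_{i,j-1}=gH$ with $g\in\Omega$, and put $U=U_{i,j}$ and $U'=U_{i,j+1}$. The source of \eqref{zmap} is identified with $U'$ by $u'\mapsto z^{-1}gb_Uu'$, and the target with $U$ by $u\mapsto z^{-1}gu$. Since $b_Uu'\equiv z^{-1}\pi_Uu'$ modulo $H$, the map becomes $\pi_U:U'\to U$. So the coloring is nondegenerate exactly when all the maps \eqref{zmap} are injective.

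Suppose they are injective. Then $z^jv\notin H$ for $v\in L_{i,j+1}\setminus L_{i,j}$, while $z^jL_{i,j}\subseteq H$. Hence $L_{i,j}/H=V_i\cap\Ker N^j$. The dimensions of these spaces show that $N|_{V_i}$ has type $T_i$.

Conversely, given a flag in $F_T$, put $L_{i,j}=L_i\cap z^{-j}H$. This is a configuration, and the maps \eqref{zmap} are injective.

Thus $F_T\subseteq S_{w_T}\subseteq\Sp_\lambda^d$, and the remaining claims follow from Proposition \ref{spalt}.
\end{proof}

The next proposition completes the proof of Theorem A.

\begin{proposition}
Let $r=2$ and let $T$ be standard. Let ${\bf a}$ be the noncrossing matching whose arcs have their right endpoints at the entries of the second row of $T$. Then
$$S_{w_T}=\{(\ell_1,\dots,\ell_n):\ \ell_i=\ell_j^\perp\text{ for each arc }(i,j),\ \ \ell_i=E_1\text{ for each ray }(i)\}.$$
\end{proposition}

\begin{proof}
At height $i$, list from left to right those $U_{i,j}$ that are lines. If $i$ is in the first row, the equations of Definition \ref{grid} say that $\ell_i$ is appended to the list.

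Suppose $i$ is in the second row, and let the list at height $i-1$ occupy columns $p,\dots,q$. The equations give $W_{i,j}=U_{i-1,j}^\perp$ for $p\le j\le q$. They then reduce to $\ell_i=U_{i-1,q}^\perp$ and $U_{i,j}=U_{i-1,j-1}$ for $p<j\le q$. So $\ell_i$ is orthogonal to the last member of the list, and that member is deleted. At height $n$ every remaining member must be $E_1$.
\end{proof}

Identify $\PP^1$ with $S^2$ so that $E_1$ is the north pole. Orthogonal lines are then antipodal, and this space is the one denoted $S'_{{\bf a},n-k,k}$ in \cite[Section 2]{R}.

As an example with three rows take $\lambda=(2,1,1)$. Then $X_\lambda\subset(\PP^2)^4$ has three components.
\begin{itemize}
\item $A=\{\ell_1\oplus\ell_2\oplus\ell_3=\C^3,\ \ell_4=E_1\}$
\item $B=\{\ell_3\oplus\ell_4=(\ell_1\oplus\ell_2)^\perp\oplus E_1\}$
\item $C=\{\ell_1=E_1,\ \ell_2\oplus\ell_3\oplus\ell_4=\C^3\}$
\end{itemize}
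The tableaux with $4$, $3$ and $2$ in the second column give $S_{w_T}=A$, $B$ and $A\cup C$. In the last case nondegeneracy selects $C$. The component $C$ is also the whole space of a simpler web, and we now ask when such a web exists.

\section{Components given by a single web}\label{positive}

For a tableau $T$ of content $d$, let $\widetilde K_T$ be the set of complete flags that refine a flag of $K_T$.

\begin{lemma}\label{refine}
The set $\widetilde K_T$ is a component of $\Sp_\lambda$. It is a web space if and only if $K_T$ is.
\end{lemma}

\begin{proof}
It is a bundle over $K_T$ whose fiber is a product of flag varieties, of dimension $\sum\binom{d_i}2$. By Proposition \ref{spalt} it is a component. To pass between webs for $K_T$ and webs for $\widetilde K_T$, attach trees at the bottom which merge $d_i$ thin legs into one edge, or split one leg into $d_i$ thin edges.
\end{proof}

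\subsection{Hooks and two-column shapes}

\begin{proposition}
If $\lambda$ is a hook, then every component of $\Sp_\lambda$ is a web space.
\end{proposition}

\begin{proof}
Given a standard tableau $T$, cut $1,\dots,n$ into $\lambda_1$ blocks, each beginning with an entry of the first row. Let $d$ record their sizes. On $F_T$ the space $NV_i$ is constant within each block, so the ends of the blocks give a flag in $\Sp_\lambda^d$. There is only one tableau $T'$ of content $d$, since its first row must be $1,\dots,\lambda_1$. Hence $K_T=\widetilde K_{T'}$ and $K_{T'}=\Sp^d_\lambda=S_{w_{T'}}$. Apply Lemma \ref{refine}.
\end{proof}

Now suppose $N^2=0$. Let ${\bf a}$ be a collection of $h_2$ noncrossing arcs and $h_1-h_2$ rays on the points $1,\dots,s$, with $d_i$ endpoints at $i$. Arcs may be repeated but may not be loops, and no ray lies under an arc.

Consider bases of $V_\lambda$ indexed by the endpoints, where $N$ sends the right end of each arc to its left end and kills the other vectors. Let $Z_{\bf a}$ be the set of flags obtained by letting $V_i$ be spanned by the vectors of such a basis at the points $1,\dots,i$. Write $\rk(A,B)$ for the rank of $N$ on $B/A$, and put
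$$R_{\bf a}=\{V_\bullet:\ \rk(V_j,V_k)\le\#\{\text{arcs with both ends in }j+1,\dots,k\}\text{ for all }j<k\}.$$
The following restates \cite[Proposition 2.1]{FM}.

\begin{proposition}[{\bf Fresse--Melnikov}]\label{FM}
For $d=(1^n)$ the components of $\Sp_\lambda$ are the closures of the $Z_{\bf a}$, and the closure of $Z_{\bf a}$ is $R_{\bf a}$.
\end{proposition}

The webs in the next proof come from triangulations of a polygon, as in Fraser's construction \cite{Fra}.

\begin{theorem}\label{twocol}
If $\lambda_1\le2$, then every component of $\Sp_\lambda$ is a web space.
\end{theorem}

\begin{proof}
Take $r=h_1$. Since $S_w$ is closed, it suffices by Proposition \ref{FM} to find for each ${\bf a}$ a web with $Z_{\bf a}\subseteq S_w\subseteq R_{\bf a}$.

First let $\lambda=(2^r)$, and induct on $s$. For $s=2$ take two vertical edges. For $s\ge3$, view the arcs as chords of an $s$-gon and complete them to a triangulation. There is an ear $i$ with $1<i<s$, since for $s\geq4$ there are two nonadjacent ears. Thus $i$ is joined only to $i-1$ and $i+1$, say by $p$ and $q$ arcs.

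Form ${\bf a'}$ by deleting $i$ and adding $p+q$ arcs from $i-1$ to $i+1$. Let $w'$ be a web for ${\bf a'}$. Build $w$ by splitting leg $i$ into a left edge of thickness $q$ and a right edge of thickness $p$, merging these with legs $i-1$ and $i+1$, and placing $w'$ on top. A flag lies in $S_w$ exactly when there is a space $V_{i-1}\subseteq W\subseteq V_i$ with $\dim W/V_{i-1}=q$ and
$$(\dots,V_{i-2},W,V_{i+1},\dots)\in S_{w'}.$$

For a flag in $Z_{\bf a}$, obtain $W$ by adding to $V_{i-1}$ the left ends of the $q$ arcs from $i$ to $i+1$. The shortened flag lies in $Z_{\bf a'}$, so $Z_{\bf a}\subseteq S_w$.

For a flag in $S_w$, the inequalities of $R_{\bf a}$ that involve neither $V_{i-1}$ nor $V_i$ are among those of $R_{\bf a'}$. The others follow from those of $R_{\bf a'}$, from $\rk(V_{i-1},V_i)=0$, and from the bounds
\begin{align*}
\rk(V_j,V_{i-1})&\le\rk(V_j,W),&\rk(V_j,V_i)&\le\rk(V_j,W)+p,\\
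\rk(V_i,V_k)&\le\rk(W,V_k),&\rk(V_{i-1},V_k)&\le\rk(W,V_k)+q
\end{align*}
for $j\le i-2$ and $k\ge i+1$. So $S_w\subseteq R_{\bf a}$.

If $h_2<r$, join all rays of ${\bf a}$ to a new point $s+1$, and take the web just constructed for this diagram of shape $(2^r)$. Split its right ray into a ray of thickness $h_2$ and an edge of thickness $r-h_2$. Lead that edge around the right side into the last leg. This forces the last leg to have color $E_{h_2}^\perp$, which says that $V_s=V_\lambda$. The rank inequalities are inherited. A basis for ${\bf a}$ extends to one for the larger diagram by choosing preimages under $N$ of the ray vectors. So again $Z_{\bf a}\subseteq S_w\subseteq R_{\bf a}$.
\end{proof}

\subsection{Three-row shapes}

Let $r=3$. In a web, erase the edges of thickness $0$ and $3$, reverse the edges of thickness $2$, and replace their colors by the orthogonal lines. The result is an \emph{$\mathfrak{sl}_3$ web}, in which every vertex is a source or a sink \cite{Ku}. A coloring now assigns lines to the edges so that the three lines at each vertex are orthogonal. Legs and rays point up or down according as their thickness was $1$ or $2$. Up rays have color $\langle e_1\rangle$ and down rays have color $\langle e_3\rangle$.

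We have $b_{\ell^\perp}=z^{-1}b_\ell^{-1}$. So the proof of Proposition \ref{dictionary} applies to every $\mathfrak{sl}_3$ web, with lattices taken up to powers of $z$. Suppose the total thickness of the legs exceeds that of the rays by $3k$. Define the shape $\lambda$ by $z^{-\lambda}=z^{-k}\prod b_{E_h}$, with one factor for each ray. Then
\begin{equation}\label{shape}
\lambda_3=k,\qquad \lambda_1=k+\#\{\text{rays}\}.
\end{equation}
Let $U_i$ be the line on leg $i$ if that leg points up, and its orthogonal complement otherwise. Every coloring satisfies $b_{U_1}\cdots b_{U_s}=z^{-\lambda}$, the power of $z$ being fixed by determinants. The left side is polynomial in $z^{-1}$, and $b_Ub_{U^\perp}=z^{-1}$. This proves the following.

\begin{lemma}\label{pairs}
If a coloring has $p\ge0$ disjoint pairs of adjacent, oppositely directed legs with equal lines, then $\lambda_3\ge p$.
\end{lemma}

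An $\mathfrak{sl}_3$ web with upward legs and $k\ge0$ can be turned back into a web with the same space $S_w$. Give its edges thickness $1$. Let each sink emit an edge of thickness $3$, and let each source absorb one. Let each down ray absorb one as well, so that it ends in a ray of thickness $2$. Add $k$ rays of thickness $3$. The numbers of outgoing and incoming loose ends agree, so we can join them by paths. Where such a path crosses an edge of thickness $j$, replace the crossing by a rung of thickness $3-j$. The color passes through unchanged.

An $\mathfrak{sl}_3$ web is \emph{non-elliptic} if it has no closed loops and no interior faces with two or four sides. The next lemma is the form that Kuperberg's relations take for colorings; compare \cite{Fro,LZ}.

\begin{lemma}\label{reduce}
For every $\mathfrak{sl}_3$ web $w$, the set $S_w$ is a finite union of sets $S_{w'}$ with $w'$ non-elliptic.
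\end{lemma}

\begin{proof}
Deleting a loop or collapsing a bigon does not change $S_w$. Let $p_1,\dots,p_4$ be the lines around a square. If $p_1\ne p_3$, then $p_2=p_4$, since both are orthogonal to $p_1$ and $p_3$. So one pair of opposite sides agrees, and the four outer lines agree in pairs as in one of the two resolutions of the square. Conversely a coloring of either resolution extends over the square, since any two lines have a common orthogonal line. Now induct on the number of edges.
\end{proof}

The distance between two lattices is their relative position modulo $(1,1,1)$, normalized so that the distance from $H$ to $z^{-\nu}H$ is $\nu$ for a partition $\nu$. A path between faces has weight $a(1,0,0)+b(1,1,0)$ if it crosses $a$ edges from left to right and $b$ edges from right to left. In any configuration the distance between the ends of a path is at most its weight in dominance order. We use the following results from \cite[Section 6]{Ku} and \cite[Theorem 1.4 and Section 5]{FKK}.

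\begin{proposition}[{\bf Kuperberg, Fontaine--Kamnitzer--Kuperberg}]\label{FKK}
Let $w$ be non-elliptic. Among the paths from a face $f$ to a face $f'$ there is a least weight $d_w(f,f')$. If no condition is placed on the rays, then $w$ has an isometric configuration, in which all distances are given by $d_w$. Given its boundary, $w$ is determined by the values of $d_w$ from one boundary face to all the others.
\end{proposition}

If $w$ is non-elliptic and $M(w)\neq\emptyset$, then $M(w)$ itself contains an isometric configuration. Indeed the path along the top has weight $\lambda$, and a point of $M(w)$ realizes this distance, so $d_w(f_0,f_s)=\lambda$. Translate an isometric configuration so that these two faces receive $H$ and $z^{-\lambda}H$. The top faces then receive the required lattices, because a chain of given type whose weight equals the distance between its ends is determined by its ends.

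\begin{theorem}\label{irred}
Let $w$ be a non-elliptic $\mathfrak{sl}_3$ web whose shape does not contain $(6,4,4)$. Then $M(w)$ is empty or irreducible.
\end{theorem}

\begin{proof}
We begin with two remarks. First, a projective variety is irreducible exactly when it has pure dimension and its top homology has rank one. So irreducibility depends only on the topological space of colorings. In particular we may reflect $w$, and we may rotate it if it has no rays.

Second, let $\widetilde w$ be obtained by bending the first ray of $w$ down into a new first leg. We claim:
\begin{equation}\label{bend}
\text{if $M(\widetilde w)$ is irreducible, then $M(w)$ is empty or irreducible.}
\end{equation}
The group $B$ of constant upper triangular matrices acts on the configurations of $\widetilde w$, and the map recording $U_1$ is equivariant. The space $M(w)$ is its fiber over $\langle e_2,e_3\rangle$ or over $\langle e_3\rangle$. That point has an open $B$-orbit and a connected stabilizer. So $B\times M(w)$ is a principal bundle with connected group over an open subset of $M(\widetilde w)$, which proves \eqref{bend}.

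Now let $w$ be a counterexample with the fewest edges, and among these with the fewest rays.

\smallskip
\emph{Step 1: first reductions.} If $w$ is disconnected, then $M(w)$ is the product of the spaces of its connected components, whose shapes are partitions adding up to $\lambda$. A single edge gives a point or $\PP^2$. So $w$ is connected and has a vertex.

If $w$ has exactly one ray, then $\lambda_1=\lambda_3+1$, so $\lambda_1\le5$. The web $\widetilde w$ has shape $(\lambda_1,\lambda_1,\lambda_1)$, and \eqref{bend} contradicts minimality. So $w$ has no rays or at least two.

A \emph{bottom face} lies between two legs and a \emph{top face} between two rays. If there are rays, $f_0$ and $f_s$ are the \emph{corners}. Let $e(f)$ be the number of edges around $f$. Call a boundary face a Y if $e(f)=2$ and an H if $e(f)=3$.

There is no bottom Y. Otherwise $M(w)$ is a $\PP^1$-bundle over the space of a smaller web, of shape $\lambda$ or $\lambda-(1,1,1)$. There is no top Y, because its two rays would have equal and orthogonal colors. There is no top H, because its crossbar would have color $\langle e_2\rangle$, so deleting the H would interchange the two rays and preserve $M(w)$. Thus top faces have $e(f)\ge4$. Sources and sinks alternate around a face, so a top face between an up ray and a down ray has $e(f)\ge5$.

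\smallskip
\emph{Step 2: the corners.} Suppose a corner is a Y. By reflection take it to be $f_0$.

If the first ray points up, then $\widetilde w$ has a bottom Y. Deleting it leaves a smaller web of shape $\lambda-(1,0,0)$. So $M(\widetilde w)$ is irreducible, and \eqref{bend} gives a contradiction.

If all rays point down, then $GL(E_2)$ acts on $M(w)$. The first leg defines an equivariant map $M(w)\to\PP(E_2)$. Over $\langle e_2\rangle$ the third edge of the Y has color $\langle e_1\rangle$. So this fiber is the space of the smaller web, of shape $\lambda-(0,1,0)$, in which that edge is an up ray. The fiber is irreducible and its translates cover $M(w)$, again a contradiction.

Hence at a corner Y the ray points down, and some other ray points up. It follows that there are at least as many top faces with $e(f)\ge5$ as there are corner Y's. The sum of $4-e(f)$ over the corners and top faces is therefore at most $2$.

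\smallskip
\emph{Step 3: counting.} Euler's formula gives
$$\sum_{f\text{ on the boundary}}(4-e(f))=6+\sum_{f\text{ interior}}(e(f)-6)\ge6.$$
If $w$ has rays, it therefore has at least four bottom H's. If it has none, then by rotation no boundary face is a Y. Either all boundary faces are H's, and then two bottom H's are adjacent, or we can rotate $w$ so that it has at least six bottom H's.

\smallskip
\emph{Step 4: folding.} Deleting a bottom H gives a smaller web $w'$ of the same shape and a morphism $M(w)\to M(w')$. Call a coloring \emph{folded} at this H if its two legs have equal lines. If the two edges above the crossbar have different lines, they determine the crossbar and the legs, and the coloring is not folded. If they have equal lines, the coloring is folded and the common line of the legs varies in a $\PP^1$. So the unfolded locus is isomorphic to an open subset of the irreducible variety $M(w')$, and the folded locus is a $\PP^1$-bundle over its complement.

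An isometric configuration is folded nowhere, since folding identifies the lattices of two different faces. Let $Z_0$ be a component of $M(w)$ containing one. Then $Z_0$ contains the unfolded locus of every bottom H. Any other component $Z$ is therefore folded at every bottom H. Being a component of each folded locus, $Z$ is a union of fibers of each of these $\PP^1$-bundles.

It follows that no two bottom H's are adjacent. Otherwise three consecutive legs would have equal lines on $Z$, while moving in a fiber changes the first two and fixes the third.

The bottom H's thus give disjoint pairs of legs as in Lemma \ref{pairs}. If there are no rays, then $\lambda_3\ge6$. Otherwise $\lambda_3\ge4$, and $\lambda_1\ge6$ by \eqref{shape}. In both cases $\lambda$ contains $(6,4,4)$, a contradiction.
\end{proof}

The idea of stripping Y's and H's from a minimal counterexample comes from \cite{KK}.

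\begin{corollary}\label{threerow}
If $\lambda$ has at most three rows and does not contain $(6,4,4)$, then every component of $\Sp_\lambda$ is a web space.
\end{corollary}

\begin{proof}
By Theorem \ref{main} and Lemma \ref{reduce}, $K_T\subseteq S_w$ for some non-elliptic $w$. By Theorem \ref{irred}, $S_w$ is an irreducible subvariety of $\Sp_\lambda$, so it equals $K_T$.
\end{proof}

A partition that does not contain $(3,2,2,2)$ and has $\lambda_4\ne1$ has at most two columns or at most three rows. So Theorem \ref{twocol} and Corollary \ref{threerow} prove the second half of Theorem B.

\section{Components given by no web}\label{negative}

Let $T'$ be a tableau of shape $\mu\subseteq\lambda$ with largest entry $p$. Extend it to a tableau $T$ of shape $\lambda$ by adding the missing boxes one at a time, completing the first row, then the second, and so on. Extend a flag $x$ in $V_\mu$ to a flag $\widehat x$ in $V_\lambda$ by setting $V_i=V_{T_i}$ for $i>p$. In terms of colors this appends a fixed sequence of coordinate lines.

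\begin{lemma}\label{extend}
We have $x\in K_{T'}$ if and only if $\widehat x\in K_T$.
\end{lemma}

\begin{proof}
Extension sends $F_{T'}$ into $F_T$, which gives one direction. For the other, take flags in $F_T$ converging to $\widehat x$. Identify their $p$th subspaces with $V_\mu$ by linear isomorphisms converging to the identity. This carries $N$ to operators $N_k$ on $V_\mu$ which have type $\mu$ and converge to $N$. An orbit map is open onto its orbit, so we can conjugate $N_k$ to $N$ by matrices converging to the identity. We obtain flags in $F_{T'}$ converging to $x$.
\end{proof}

By Lemma \ref{refine}, the first half of Theorem B follows once we find $T'$, for each of the two shapes $\mu$, such that $K_T$ is not a web space.

\subsection{The shape $(3,2,2,2)$}

This example is suggested by the Kekul\'e relation for $\mathfrak{sl}_4$ webs \cite{Mo}. Let $T'$ have rows $124$, $23$, $24$, $45$. Its content is $(1,3,1,3,1)$, and its successive shapes are
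$$(1),\quad(2,1,1),\quad(2,2,1),\quad(3,2,2,1),\quad(3,2,2,2).$$
We describe a flag whose colors are coordinate subspaces by listing, for $t=1,\dots,4$, the legs whose color contains $e_t$.

\begin{lemma}\label{conditions}
The flag $x_0=(135,24,24,24)$ lies in $K_{T'}$. Every flag in $K_{T'}$ satisfies
\begin{enumerate}
\item $\dim(V_1+NV_3+N^2V_5)\le2$,
\item $\dim(\Ker N\cap V_2\cap NV_4)\ge3$,
\item $N^2V_5\subseteq V_2$,
\item $V_1\subseteq NV_4$,
\item $N^2V_3=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the basis of $V_\mu$ as $z^{-1}e_1,\dots,z^{-1}e_4,z^{-2}e_1,\dots,z^{-2}e_4,z^{-3}e_1$. Let $Y$ send each vector to the preceding one and kill the first. Then $Y^4=N$, so the connected group $\exp(\C Y)$ preserves $K_{T'}$. By the Borel fixed point theorem it fixes a flag there. The only $Y$-stable flag of this content is $x_0$.

On the whole Spaltenstein variety $\Ker N\subseteq NV_5\subseteq V_4$, so $\dim NV_4=4$. All five conditions are therefore closed, and it suffices to check them on $F_{T'}$. There (5) is immediate, and comparing dimensions gives
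$$V_1=NV_2,\qquad N^2V_5=N^2V_4,\qquad V_2\cap\Ker N=V_3\cap\Ker N.$$
So $V_1$ and $N^2V_5$ lie in the two-dimensional space $NV_3\subseteq V_2\cap NV_4$. This gives (1), (3) and (4). The space $NV_4\cap\Ker N$ has dimension $3$ and lies in $V_3$, which gives (2).
\end{proof}

\begin{theorem}
If $\lambda$ contains $(3,2,2,2)$, then $K_T$ is not a web space.
\end{theorem}

\begin{proof}
Suppose $K_T=S_w$. The diagonal torus acts on the nonempty projective variety of configurations over $\widehat x_0$, so it fixes one. Its lattices are $z^{-\phi(f)}H$ for integer functions $\phi_1,\dots,\phi_r$ on the faces. Across an edge from left to right each $\phi_t$ increases by $0$ or $1$, and the color of the edge is spanned by those $e_t$ for which it increases.

On each face rearrange $\phi_2,\phi_3,\phi_4$ in decreasing order. The increments across each edge remain $0$ or $1$ and have the same sum. Nothing changes on the boundary faces, where these values were already in order. So we may assume $\phi_2\ge\phi_3\ge\phi_4$ everywhere.

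We now use Kempe chains. Fix $t>1$ and consider the edges whose color contains exactly one of $e_1$ and $e_t$. Each vertex meets zero or two of them, so they form disjoint curves, which we call \emph{$t$-chains}. The function $\phi_1-\phi_t$ is constant along each side of a $t$-chain. Exchanging $e_1$ and $e_t$ along a chain that joins two legs gives another coloring of $w$. We call this \emph{switching} the chain.

On $f_0,\dots,f_5$ the function $\phi_1-\phi_3$ takes the values $0,1,0,1,0,1$. Along the rest of the bottom, and back along the top to $f_0$, it weakly increases and then weakly decreases to $0$. So the $3$-chains separating the values $0$ and $1$ have six endpoints, namely legs $1,\dots,5$ and one further point. They form one of five noncrossing matchings. In each case two chains join legs among the first five, as listed below.
$$\begin{array}{c|c|c|c}
\text{$3$-chains}&\text{chains to switch}&\text{resulting flag }y&\text{condition violated}\\ \hline
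(12),(34)&\text{$2$-chain }(12),\ \text{$3$-chain }(34)&(245,14,23,24)&(1)\\
(23),(45)&\text{$4$-chain }(23),\ \text{$3$-chain }(45)&(124,24,25,34)&(2)\\
(14),(23)&\text{$3$-chain }(14)&(345,24,12,24)&(3)\\
(12),(45)&\text{$3$-chains }(12),(45)&(234,24,15,24)&(4)\\
(25),(34)&\text{$3$-chain }(25)&(123,24,45,24)&(5)
\end{array}$$

The first two rows need justification. In the first, let $\gamma$ be the $3$-chain $(12)$. On the faces just outside $\gamma$ we have $\phi_1-\phi_2\le\phi_1-\phi_3=0$. The $2$-chain starting at leg $1$ has $\phi_1-\phi_2=1$ along one side. The faces on that side form a connected sequence starting at $f_1$, so they remain inside $\gamma$. This $2$-chain therefore ends at leg $2$ and is disjoint from the $3$-chain $(34)$. Hence both can be switched.

In the second row, $\phi_1-\phi_4\ge\phi_1-\phi_3=1$ just outside the $3$-chain $(23)$, while $\phi_1-\phi_4=0$ on $f_2$. The same argument gives a $4$-chain $(23)$ disjoint from the $3$-chain $(45)$.

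In every case $\widehat y\in S_w=K_T$. So $y\in K_{T'}$ by Lemma \ref{extend}, contradicting the indicated condition of Lemma \ref{conditions}.
\end{proof}

\subsection{The shape $(6,4,4)$}

Tile a regular hexagon of side $2$ by unit triangles, and let $w_0$ be the dual $\mathfrak{sl}_3$ web. Take the two edges that cross one side as up rays. Then $w_0$ is non-elliptic, with shape $\mu=(6,4,4)$ and content $(1,1,2,2,1,1,2,2,1,1)$. This is the web that Khovanov--Kuperberg show is not dual canonical \cite{KK}. The extra component in the next lemma appears in \cite{FKK} for the web without ray conditions.

\begin{lemma}\label{hexagon}
The space $S_{w_0}$ is not a component.
\end{lemma}

\begin{proof}
The faces of $w_0$ are the vertices of the tiling. These are the center, its six neighbors $g_1,\dots,g_6$, the six corners $c_1,\dots,c_6$, and the midpoints of the sides. Let $C$ be the set of flags for which all six midpoints have the same lattice up to powers of $z$. In terms of lines,
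$$C=\{\ell_1=\ell_{10}=E_1,\ \ell_2=\ell_3,\ \ell_4=\ell_5,\ \ell_6=\ell_7,\ \ell_8=\ell_9\}\cong(\PP^2)^4.$$
The Spaltenstein variety has dimension $12-4=8$, so $C$ is a component.

We claim $C\subseteq S_{w_0}$. Give the center the same lattice as the midpoints. The lattices adjacent to it are the points and lines of a projective plane, and adjacency among them is incidence. We are given three points, say $c_1,c_3,c_5$, and three lines $c_2,c_4,c_6$. We need each $g_i$ to be incident to $c_i$ and to $g_{i+1}$.

For general data, project $c_2$ to $c_4$ from $c_3$, then to $c_6$ from $c_5$, and then back to $c_2$ from $c_1$. The composite has a fixed point $g_2$, which yields a solution. Solvability is a closed condition, so a solution always exists.

The flag of an isometric configuration lies in $S_{w_0}$ but not in $C$. So $S_{w_0}$ properly contains a component.
\end{proof}

Let $T'$ be the tableau for which $F_{T'}$ contains the flag of an isometric configuration of $w_0$. Extend it to $T$ as before.

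\begin{theorem}
If $\lambda$ contains $(6,4,4)$, then $K_T$ is not a web space.
\end{theorem}

\begin{proof}
Suppose $K_T=S_w$. We first reduce to rank $3$. Let $T''$ consist of the first three rows of $T$. It is an initial part of $T$, so Lemma \ref{extend} applies to it.

For $x\in K_{T''}$ the flag $\widehat x$ is fixed by the matrices $\operatorname{diag}(1,1,1,t,\dots,t)$. Hence so is some configuration over it. Its colors split as $U'\oplus U''$ with $U'\subseteq E_3$ and $U''\subseteq E_3^\perp$. The thicknesses $\dim U'$ define a web $w_x$ of rank $3$ with $x\in S_{w_x}$. Adding the fixed spaces $U''$ to any coloring of $w_x$ gives a coloring of $w$. So $S_{w_x}\subseteq K_{T''}$ by Lemma \ref{extend}. Only finitely many webs $w_x$ occur and $K_{T''}$ is irreducible, so $K_{T''}=S_{w_x}$ for some $x$.

We may therefore assume $r=3$, and by Lemma \ref{reduce} that $w$ is non-elliptic. Then
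\begin{equation}\label{dist}
d_w(f_0,f_i)=T_i\quad\text{modulo }(1,1,1).
\end{equation}
Indeed $F_T\subseteq S_w$ gives $d_w(f_0,f_i)\ge T_i$. The flag of an isometric configuration lies in the closure of $F_T$, which gives the reverse inequality.

In particular some path from $f_0$ to $f_{10}$ has weight $(2,0,0)$. It crosses two edges and cuts off a non-elliptic web $w'$ with the first ten legs and two up rays. A coloring of $w$ has $V_{10}=V_\mu$ exactly when both cut edges have color $E_1$.

For $x\in K_{T'}$, restricting a coloring over $\widehat x$ to $w'$ shows that $x\in S_{w'}$. Conversely, fix one such coloring and replace its part in $w'$ by an arbitrary coloring of $w'$, with boundary value $y$. Then $\widehat y\in S_w=K_T$, so $y\in K_{T'}$. Hence $S_{w'}=K_{T'}$.

Now \eqref{dist} applies to $w'$ and $T'$. It shows that $w'$ and $w_0$ have the same distances from $f_0$ to the faces along the bottom. The one remaining boundary face is adjacent to $f_0$ in both. By Proposition \ref{FKK} we get $w'=w_0$, contradicting Lemma \ref{hexagon}.
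\end{proof}

This completes the proof of Theorem B.

\section{The Springer action on $H_*(X_\lambda)$}\label{action}

Russell obtains the two-row Springer representations by permuting the factors of $(S^2)^n$ \cite[Section 5]{R}. The same description holds for every shape. We use complex coefficients and normalize the Springer action to be trivial in degree zero.

\begin{corollary}
The inclusion $X_\lambda\subseteq(\PP^{r-1})^n$ is injective on homology. Its image is stable under permutation of the factors, and the resulting action of $S_n$ on $H_*(X_\lambda)$ is the Springer representation.
\end{corollary}

\begin{proof}
The ring $H^*(\Sp_\lambda)$ is generated by the classes $c_1(V_i/V_{i-1})$, and the Springer action is the action by ring automorphisms that permutes them \cite{DP,HS}. The map $u\mapsto z^{-1}b_{\ell_1}\cdots b_{\ell_{i-1}}u$ identifies the tautological line bundle of the $i$th factor, restricted to $X_\lambda$, with $V_i/V_{i-1}$. So $H^*((\PP^{r-1})^n)\to H^*(X_\lambda)$ is surjective and $S_n$-equivariant. Now dualize.
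\end{proof}

\end{document}
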